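\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\begin{document}
\title{Virial coefficients from scattering below the break-up threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the virial coefficients of two species of fermions with contact interactions are fixed, in the whole BEC-BCS crossover, by the negative-energy spectrum on the BEC side. This holds at every order for which the few-body problem is stable, which includes $b_3$ and $b_4$ for equal masses. For $b_3$ it gives an exact Beth-Uhlenbeck formula containing only the elastic atom-dimer phase shifts below break-up and the trimer energies, if any. We also obtain $b_3$ as an everywhere convergent series in the inverse scattering length, whose coefficients are integrals of elementary functions.
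\end{abstract}
\maketitle

\section{Introduction}

Measurements of the equation of state of ultracold fermions \cite{exp} reach the non-degenerate regime, where the pressure is given by the virial expansion
\begin{equation}
P=2T\Lambda_T^{-3}\sum_{n\geq1}b_nz^n .
\end{equation}
Here $z$ is the fugacity, $\Lambda_T=\sqrt{2\pi/mT}$, $\beta=1/T$ and $\hbar=k_B=1$. For a contact interaction of scattering length $a$, the deviation $\Delta b_n$ from the ideal gas depends only on $\Lambda_T/a$.

Beth and Uhlenbeck expressed $b_2$ through bound states and phase shifts \cite{bu}. Extensions to higher orders \cite{pais,dmb,larsen} require scattering data at all energies, including the continuum of three or more free atoms. For contact interactions, $b_3$ was computed from trapped spectra \cite{lhd} and by field theory \cite{kaplan,ley}. Leyronas \cite{ley} expressed it, for any $a$, through the off-shell three-body $T$-matrix, which is found by solving an integral equation along a contour of complex energies. Explicit forms are known in two limits. At unitarity, $b_3$ is an integral involving Efimov's transcendental function \cite{cw,gec}. Deep in the BEC regime, it approaches an atom-dimer Beth-Uhlenbeck expression \cite{npl}. For $b_4$ there are approximate and numerical calculations \cite{npl,b4}, and a formula conjectured at unitarity \cite{ec}.

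In this paper we show that the positive-energy spectrum can be eliminated exactly. Scale invariance and analyticity in $1/a$ tie it to the negative-energy spectrum at $a>0$. Elastic atom-dimer scattering then determines $b_3$ at all temperatures, and even for $a<0$, where there is no dimer. We also remove the need to solve an integral equation for $b_3$ away from unitarity.

Section \ref{general} defines the model and states the one estimate that we need. Section \ref{secbn} treats $b_n$, and section \ref{secb3} is devoted to $b_3$. The technical proofs are in the Appendices. The main results are Eqs.~(\ref{main}) and (\ref{reflect}) for general order, and Eqs.~(\ref{bu3}), (\ref{series}) and (\ref{Ij}) for $b_3$.

\section{General formalism}\label{general}

Consider $n=n_\up+n_\dn$ fermions, with $n_\up,n_\dn\geq1$, masses $m_\up,m_\dn$ and reduced mass $m_r$. We set
\begin{equation}
\alpha=\frac{1}{\sqrt{2m_r}\,a},\qquad x=\alpha\sqrt\beta ,
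\end{equation}
so that the dimer has energy $-\alpha^2$ when $a>0$. We remove the center of mass and use mass-scaled coordinates $X\in\mathbb R^D$, $D=3(n-1)$, in which the kinetic energy is $H_0=-\Delta$. The letters $c,C,p$ denote positive constants that depend only on the masses and particle numbers.

For a partition $\cP$ of the particles into $|\cP|$ clusters, let $H_\cP$ be the sum of the Hamiltonians of the clusters. Let $S_\cP$ be the group of permutations of identical particles inside the clusters, and $A_\cP$ the sum of these permutations with their signs. The connected trace is
\begin{equation}
\Tr_c f(H)=\frac1{n_\up!\,n_\dn!}\int dX\sum_\cP c_\cP\,\langle X|f(H_\cP)A_\cP|X\rangle,\qquad c_\cP=(-1)^{|\cP|-1}(|\cP|-1)! .
\label{trc}
\end{equation}
As usual \cite{kahn}, the virial coefficients are defined by the cluster integrals
\begin{equation}
B_{n_\up,n_\dn}(x)=\Tr_c\,e^{-\beta H}=\int dE\,\rho_\alpha(E)\,e^{-\beta E}.
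\label{defB}
\end{equation}
The second equality defines the connected density of states $\rho_\alpha$ as a distribution. The coefficient of $z_\up^{n_\up}z_\dn^{n_\dn}$ in $P/T$ is $(m_{\rm tot}T/2\pi)^{3/2}B_{n_\up,n_\dn}$, where $m_{\rm tot}$ is the total mass. For equal masses,
\begin{equation}
\Delta b_n=\frac{n^{3/2}}2\sum_{n_\up+n_\dn=n}B_{n_\up,n_\dn},\qquad x=\frac{\Lambda_T}{\sqrt{2\pi}\,a}.
\end{equation}

We use the standard zero-range Hamiltonian, with no three-body parameter \cite{dft,correggi}. Each $\up\dn$ pair $e$ defines a coincidence plane of codimension $3$, with Laplacian $\Delta_e$. Let $\tau_e$ be the restriction to this plane, and $\xi=(\xi_e)$ a family of functions on the planes. At energy $E=-s$ we define
\begin{equation}
G=(H_0+s)^{-1},\quad \Gamma\xi=\sqrt{4\pi}\sum_eG\tau_e^\dagger\xi_e,\quad
M_{ee}=\sqrt{s-\Delta_e},\quad M_{ee'}=-4\pi\tau_eG\tau_{e'}^\dagger\ \ (e\neq e').
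\end{equation}
The Skorniakov-Ter-Martirosian (STM) operator $M(s)$ acts on antisymmetric $\xi$. The operator $\Gamma$ is bounded, and we write $\Gamma^t(s)=\Gamma(\bar s)^\dagger$. The resolvent $(H+s)^{-1}$ is
\begin{equation}
R(s,\alpha)=G+\Gamma\,[M(s)-\alpha]^{-1}\Gamma^t ,
\label{res}
\end{equation}
and this formula defines $R$ for complex $\alpha$. The free resolvent identity gives
\begin{equation}
M(s)-M(s')=(s-s')\,\Gamma^t(s')\Gamma(s).
\label{Mdiff}
\end{equation}
For $s>0$, a dilation maps $M(s)$ to $\sqrt s\,M(1)$.

We call the problem \emph{stable} if, for the $n_\up+n_\dn$ system and each of its subsystems,
\begin{equation}
\langle\xi,M(1)\xi\rangle\geq c\,\|\xi\|^2
\label{stab}
\end{equation}
for all antisymmetric $\xi$ in the Sobolev space $H^{1/2}$. Then $M(1)$ denotes the Friedrichs extension. Stability is known in the following cases:
\begin{itemize}
\item $2+1$ particles with $m_\up/m_\dn<13.6$ \cite{correggi};
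\item $n_\up+1$ particles, for every $n_\up$, with $m_\dn/m_\up\geq0.36$ (Theorem 1 of Ref.~\cite{ms1});
\item $2+2$ particles with $0.58\lesssim m_\up/m_\dn\lesssim1.73$ (Theorem 1 of Ref.~\cite{ms2}).
\end{itemize}
These mass windows come from the numerical evaluation of explicit constants in the cited papers. For equal masses our results thus apply to $b_3$, $b_4$ and all $B_{n_\up,1}$. For the other coefficients, Eq.~(\ref{stab}) is a hypothesis.

Appendix \ref{appA} shows that the resolvent of $H_\cP$ is also given by Eq.~(\ref{res}), keeping only the pairs inside clusters, and that the corresponding $M_\cP$ obeys Eq.~(\ref{stab}). We call $1/u_0$ the lowest point of the spectra of all the $M_\cP(1)$. Appendix \ref{appB} proves the following estimate, in which $k=20D$.

\medskip\noindent\textbf{Lemma.} \emph{Let $|s|=1$, $|\arg s|\leq3\pi/4$ and $\alpha\in\mathbb C$. Suppose that $\|[M_\cP(s)-\alpha]^{-1}\|\leq L$ for all $\cP$, with $L\geq1$. Then the integral $\Tr_cR^k$ converges absolutely, uniformly at fixed $L$, and the integral of the modulus is at most $CL^p$. Moreover, $\Tr_cR^k\to0$ if all these norms tend to zero.}

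\section{Calculation of $b_n$}\label{secbn}

\subsection{Result}

We drop the indices of $B$ and introduce
\begin{equation}
F(y)=\frac12e^{y^2}(1+\mathrm{erf}\,y)=\frac12\sum_{j\geq0}\frac{y^j}{(j/2)!},
\end{equation}
where factorials of half-integers are values of Euler's Gamma function.

\medskip\noindent\textbf{Theorem.} \emph{Assume stability. There is a distribution $\nu$, supported in $[0,u_0]$ and independent of $a$ and $T$, such that}
\begin{equation}
B(x)=\int du\,\nu(u)F(xu).
\label{rep}
\end{equation}
\emph{In particular, $B$ is an entire function. The density of states vanishes at $E<0$ if $\alpha\leq0$, and}
\begin{align}
\rho_\alpha(E)\,|dE|&=\nu(u)\,du &&(E=-\alpha^2u^2<0,\ \alpha>0),\label{neg}\\
\rho_\alpha(E)&=-\frac1{2\pi\sqrt E}\int du\,\nu(u)\frac{\alpha u}{E+\alpha^2u^2}&&(E>0,\ \alpha\in\mathbb R).\label{pos}
\end{align}
\emph{No part of $\nu$ is concentrated at $u=0$: for smooth $f$ and smooth compactly supported $\chi$,}
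\begin{equation}
\lim_{\epsilon\to0}\int du\,\nu(u)\chi(u/\epsilon)f(u)=0 .
\label{nozero}
\end{equation}

\medskip
Equations (\ref{rep}), (\ref{neg}) and (\ref{nozero}) combine into
\begin{equation}
\boxed{\,B=\frac12\int_{E<0}dE\,\rho_{|\alpha|}(E)\,e^{-\beta E}\left[1+\mathrm{sgn}(a)\,\mathrm{erf}\sqrt{\beta|E|}\right],}
\label{main}
\end{equation}
where the end point $E=0$ is approached with a smooth cutoff. Equation (\ref{pos}) shows that the density of states at positive energy is \emph{odd} in $a$. Accordingly, the two sides of the resonance obey the reflection law
\begin{equation}
B(x)+B(-x)=\int_{E<0}dE\,\rho_{|\alpha|}(E)\,e^{-\beta E}.
\label{reflect}
\end{equation}
At unitarity, $B(0)=\frac12\int_{E<0}\rho_{|\alpha|}\,dE$ for any $\alpha\neq0$. This is half the connected number of states below the $n$-atom threshold.

For two particles $M=\sqrt s$, and the only negative-energy state is the dimer, at $u=1$. Equation (\ref{rep}) gives $\Delta b_2=\sqrt2F(x)$, the Beth-Uhlenbeck result. At higher order it says that $\Delta b_n(a)$ is a superposition of the functions $\Delta b_2(a/u)$.

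\subsection{Analyticity in $1/a$}

We now prove the theorem. Define $\Phi(g)=\Tr_cR^k(1,g)$. Each $M_\cP(1)$ is self-adjoint, so the norm of $[M_\cP(1)-g]^{-1}$ is at most the inverse distance from $g$ to $[1/u_0,\infty)$. By the Lemma, $\Phi$ is analytic outside this half-line. With $\theta=\arg g\in[-\pi,\pi]$, the distance is at least $c|\theta|$. Hence
\begin{equation}
|\Phi(g)|\leq C|\theta|^{-p},\qquad \Phi(g)\to0\quad(|g|\to\infty,\ \theta\neq0\text{ fixed}).
\label{bounds}
\end{equation}

Next let $s=e^{2i\omega}$, with $|\omega|\leq3\pi/8$. For $E\geq0$,
\begin{equation}
\mathrm{Re}\,\frac{e^{-i\omega}(s-1)}{E+s}=\frac{2\sin\omega\sin2\omega}{|E+s|^2}\geq0 .
\end{equation}
Since $\Gamma(s)=(H_0+1)(H_0+s)^{-1}\Gamma(1)$, Eq.~(\ref{Mdiff}) gives $\mathrm{Re}\,[e^{-i\omega}M_\cP(s)]\geq\cos\omega/u_0$. The Lemma therefore applies, with a fixed $L$, when $|\alpha|$ is small. By dilation and analytic continuation from $s>0$,
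\begin{equation}
\Tr_cR^k(s,\alpha)=s^{-k}\,\Phi(\alpha/\sqrt s)
\label{scal}
\end{equation}
whenever $|\arg s|\leq3\pi/4$ and $|\alpha/\sqrt s|$ is small. In this region the integral of the modulus is at most $C|s|^{-k}$.

For real $\alpha$ we have
\begin{equation}
e^{-\beta H_\cP}=\frac{(k-1)!}{\beta^{k-1}}\int\frac{ds}{2\pi i}\,e^{\beta s}(H_\cP+s)^{-k}.
\end{equation}
The contour consists of the rays $\arg s=\pm3\pi/4$, joined by a large arc that crosses the positive axis. The bound just obtained allows us to take $\Tr_c$ under the integral. Writing $\Phi=\sum_j\Phi_jg^j$, we find
\begin{equation}
B(x)=\sum_{j\geq0}B_jx^j,\qquad B_j=\frac{(k-1)!}{(k-1+j/2)!}\,\Phi_j .
\label{Bj}
\end{equation}
This series converges for all $x$. Euler's Beta integral then gives
\begin{equation}
\Psi(g)\equiv\sum_{j\geq0}(j/2)!\,B_jg^j=(k-1)\int_0^1dt\,(1-t)^{k-2}\,\Phi(g\sqrt t).
\end{equation}
The last form continues $\Psi$ to the same cut plane as $\Phi$, and shows that $\Psi$ also obeys Eq.~(\ref{bounds}).

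\subsection{The distribution $\nu$}

The function $h(w)=2\Psi(1/w)/w$ is analytic outside $[0,u_0]$ and vanishes at infinity. Taking for $p$ a positive integer, we have $|h(w)|\leq C|w|^{p-1}|\mathrm{Im}\,w|^{-p}$. Such a function has boundary values on the real axis in the sense of distributions \cite{horm}. We set
\begin{equation}
\nu(u)=\frac{h(u-i0)-h(u+i0)}{2\pi i}.
\end{equation}
Cauchy's formula gives
\begin{equation}
\Psi(g)=\frac12\int du\,\frac{\nu(u)}{1-gu}.
\label{cauchy}
\end{equation}
Comparing powers of $g$ proves Eq.~(\ref{rep}).

To identify $\nu$, we integrate Eq.~(\ref{Bj}) term by term at large $s$:
\begin{equation}
\int_0^\infty d\beta\,e^{-\beta s}B(\alpha\sqrt\beta)=\frac{\Psi(\alpha/\sqrt s)}{s}\equiv\hat B(s).
\label{lap}
\end{equation}
The right side is analytic off the real axis, with at most a power divergence on approaching it. Folding the inversion contour onto the axis yields Eq.~(\ref{defB}), with
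\begin{equation}
2\pi i\,\rho_\alpha(E)=\hat B(-E-i0)-\hat B(-E+i0).
\end{equation}
For $E>0$ we insert $\sqrt s=\mp i\sqrt E$ in Eq.~(\ref{cauchy}) and obtain Eq.~(\ref{pos}). For $E<0$ and $\alpha\leq0$ there is no jump. For $E<0$ and $\alpha>0$ we write $\hat B=h(w)/(2\alpha^2w)$, with $w=\sqrt s/\alpha$. This gives $\rho_\alpha=\nu(u)/(2\alpha^2u)$, which is Eq.~(\ref{neg}).

Finally, $\epsilon h(\epsilon w)$ obeys the same bound as $h(w)$, uniformly in $\epsilon$. By Eq.~(\ref{bounds}) it tends to zero at every nonreal $w$. The action of its boundary values on a test function is an area integral of $\epsilon h(\epsilon w)$ against a fixed, compactly supported function of order $|\mathrm{Im}\,w|^p$ \cite{horm}. Dominated convergence shows that $\epsilon\nu(\epsilon v)\to0$ as a distribution in $v$. Testing against $\chi(v)f(\epsilon v)$ proves Eq.~(\ref{nozero}) and completes the proof.

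\section{Calculation of $b_3$}\label{secb3}

We take two $\up$ particles and one $\dn$ particle, with $m_\up/m_\dn<13.6$. The coefficient $B_{1,2}$ follows by exchanging the masses. Antisymmetry leaves one function $\xi$ on $\mathbb R^3$. In momentum space $M=M_0+K$, with
\begin{equation}
M_0=\sqrt{s+{\bf p}^2},\qquad
K({\bf p},{\bf p}')=\frac1{2\pi^2\bar\sigma}\,\frac1{\bar\sigma^2s+{\bf p}^2+{\bf p}'^2+2\sigma\,{\bf p}\cdot{\bf p}'},
\label{K}
\end{equation}
where $\sigma=m_\up/(m_\up+m_\dn)$ and $\bar\sigma=\sqrt{1-\sigma^2}$. In this mass range $cM_0\leq M\leq CM_0$ \cite{correggi}. Unless stated otherwise we set $s=1$.

Appendix \ref{appC} shows that $M^{-1}-M_0^{-1}$ is of trace class, and that
\begin{equation}
B_{2,1}(x)=B_{2,1}(0)+\frac12\sum_{j\geq1}\frac{I_j\,x^j}{(j/2)!},\qquad I_j=\Tr\,(M^{-j}-M_0^{-j}).
\label{series}
\end{equation}
We evaluate the traces $I_j$ in two ways.

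\subsection{Atom-dimer phase shifts}

Krein's trace formula \cite{yafaev} provides an integrable function $N$, supported in $[0,u_0]$, such that $I_j=\int du\,N(u)\,ju^{j-1}$. It decomposes into partial waves, $N=\sum_l(2l+1)N_l$, and the sum converges in $L^1$.

For $u>1$, $N(u)$ is the number of eigenvalues $u_t$ of $M^{-1}$ above $u$. For $\alpha>0$, each of them corresponds to a trimer of energy $-\alpha^2u_t^2$.

For $u<1$ and $\alpha>0$, consider the equation $[M(\alpha^2u^2)-\alpha]\xi=0$. It is the STM equation for an atom and a dimer that collide with kinetic energy $\alpha^2(1-u^2)$, too low for break-up. After a dilation it is also the scattering problem for the pair $(M,M_0)$ at the spectral value $1/u$. The Birman-Krein formula \cite{yafaev} then gives $e^{2\pi iN_l}=e^{2i\delta_l}$ for almost every $u$, where $\delta_l(u)$ is the elastic atom-dimer phase shift.

We fix the free multiple of $\pi$ by $\delta_l=\pi N_l$. This is the usual Jost convention: $-\delta_l$ is the phase of $\det_l[(1-gM^{-1})(1-gM_0^{-1})^{-1}]$, followed from $g=0$ to $g=1/u+i0$. We write $\delta=\sum_l(2l+1)\delta_l$.

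A compactly supported distribution is determined by its moments. Comparing Eqs.~(\ref{rep}) and (\ref{series}), we therefore have
\begin{equation}
\int du\,\nu(u)f(u)=2B_{2,1}(0)f(0)+\int_0^{u_0}du\,N(u)f'(u).
\end{equation}
Take $f(u)=\chi(u/\epsilon)$ with $\chi(0)=1$. By Eq.~(\ref{nozero}), the limit
\begin{equation}
\delta(0)\equiv-\lim_{\epsilon\to0}\int_0^\infty dv\,\chi'(v)\,\delta(\epsilon v)
\end{equation}
exists and equals $2\pi B_{2,1}(0)$. It is the total phase shift at the break-up threshold, averaged over a shrinking window. Taking instead $f(u)=F(xu)$, we obtain
\begin{equation}
\boxed{\,B_{2,1}(x)=\frac{\delta(0)}{2\pi}+\frac1\pi\int_0^1du\,\delta(u)\,\frac{\partial F(xu)}{\partial u}+\sum_t\left[F(xu_t)-F(x)\right],}
\label{bu3}
\end{equation}
where trimers are counted with their degeneracy. This formula is exact for both signs of $a$ and at every temperature, and it contains only on-shell quantities.

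\subsection{Explicit coefficients}

The traces $I_j$ can be reduced to integrals by combining Efimov's separation of variables \cite{efimov} with the Kontorovich-Lebedev transform. This transform was applied to zero-range three-body wave functions in Ref.~\cite{macek}.

Let ${\bf r}$ be the coordinate along a coincidence plane and $y$ the distance to it. Put $y=\varrho\sin\vartheta$ and $r=\varrho\cos\vartheta$. For $S>0$, let $\varphi_l$ solve
\begin{equation}
\varphi_l''=\left[S^2+\frac{l(l+1)}{\cos^2\vartheta}\right]\varphi_l,\qquad\varphi_l(0)=1,\qquad\varphi_l(\pi/2)=0,
\end{equation}
and set $\lambda_l^0(S)=-\varphi_l'(0)$. These functions are elementary. By substitution,
\begin{equation}
\varphi_0=\frac{\sinh[S(\pi/2-\vartheta)]}{\sinh(\pi S/2)},\quad
\varphi_l=-\frac{\varphi_{l-1}'+l\tan\vartheta\,\varphi_{l-1}}{\lambda^0_{l-1}},\quad
\lambda_0^0=S\coth\frac{\pi S}2,\quad\lambda_l^0=\frac{l^2+S^2}{\lambda^0_{l-1}}.
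\end{equation}

Let ${\rm K}_{iS}$ be the modified Bessel function, and consider
\begin{equation}
\xi=\frac{{\rm K}_{iS}(r)}rY_{lm}(\hat{\bf r}),\qquad
\psi=\frac{{\rm K}_{iS}(\varrho)\,\varphi_l(\vartheta)}{y\,r}Y_{lm}(\hat{\bf r}).
\end{equation}
The function $\psi$ is square integrable and solves $(1-\Delta)\psi=0$ for $y>0$. Near the plane, $\psi=\xi/y-\lambda_l^0\xi/r+o(1)$. Its $\varrho^{-2}$ singularity is too weak to produce a source at the origin of $\mathbb R^6$. Hence $\psi=4\pi G\tau^\dagger\xi$.

The regular part of $\psi$ on its own plane is $-M_0\xi$. Its value on the other plane, where $\cos\vartheta=\sigma$ and $\hat{\bf r}$ is reversed, is $K\xi$. Thus
\begin{equation}
M_0\xi=\lambda_l^0\,\frac\xi r,\qquad M\xi=\lambda_l\,\frac\xi r,\qquad
\lambda_l(S)=\lambda_l^0(S)+(-1)^l\,\frac{\varphi_l(\arccos\sigma)}{\sigma\bar\sigma}.
\label{lam}
\end{equation}

The functions $v_S(r)=\pi^{-1}\sqrt{2S\sinh\pi S}\,{\rm K}_{iS}(r)$ form a complete orthonormal continuum for the measure $dr/r$. By Eq.~(\ref{lam}), a wave packet with reduced radial function $\int dS\,f(S)v_S$ has $\langle\xi,M\xi\rangle=\int dS\,\lambda_l|f|^2$. These packets are dense in the form domain. Indeed, Kato's inequality $1/r\leq(\pi/2)M_0$ places every reduced radial function of that domain in $L^2(dr/r)$. One that is $M_0$-orthogonal to all packets then has zero transform.

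On reduced radial functions, with measure $dr$, the kernel of $M^{-1}$ is therefore $\int dS\,v_S(r)v_S(r')/\lambda_l(S)$. The same holds for $M_0^{-1}$ with $\lambda_l^0$. We multiply these kernels using \cite{gr}
\begin{equation}
\int_0^\infty dr\,{\rm K}_{iS}(r){\rm K}_{iS'}(r)=\frac{\pi^2}{2(\cosh\pi S+\cosh\pi S')}.
\end{equation}
With $S_{j+1}=S_1$, the result is
\begin{equation}
\boxed{\,I_j=\sum_{l\geq0}(2l+1)\int_0^\infty\prod_{i=1}^j\frac{S_i\sinh(\pi S_i)\,dS_i}{\cosh\pi S_i+\cosh\pi S_{i+1}}
\left[\prod_{i=1}^j\frac1{\lambda_l(S_i)}-\prod_{i=1}^j\frac1{\lambda_l^0(S_i)}\right].}
\label{Ij}
\end{equation}

These integrals converge absolutely. After telescoping the bracket, each term contains a factor $1/\lambda_l-1/\lambda_l^0$, which decays exponentially in $S$. The kernel $\int dr\,v_Sv_{S'}/[\lambda_l^0(S)\lambda_l^0(S')]^{1/2}$ is positive and has the norm of $M_0^{-1}$. The sum over $l$ converges because $M^{-j}-M_0^{-j}$ is of trace class. We also have $|I_j|\leq ju_0^{j-1}\|M^{-1}-M_0^{-1}\|_1$, which bounds the remainder of Eq.~(\ref{series}) for every $x$.

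The constant term is the known unitary value \cite{cw,gec}, which in our notation reads
\begin{equation}
B_{2,1}(0)=-\sum_{l\geq0}(2l+1)\int_0^\infty\frac{dS}{2\pi}\,\ln\frac{\lambda_l(S)}{\lambda_l^0(S)}.
\end{equation}
Equations (\ref{series}) and (\ref{Ij}) extend it to the whole crossover.

\subsection{The case $m_\up=m_\dn$}

Here $\Delta b_3=3^{3/2}B_{2,1}$. There is no trimer \cite{km}, so the last term of Eq.~(\ref{bu3}) is absent. At unitarity,
\begin{equation}
\Delta b_3=\frac{3^{3/2}}{2\pi}\,\delta(0).
\end{equation}
The value $\Delta b_3\approx-0.3551$ of Ref.~\cite{ley} is thus equivalent to a total atom-dimer phase shift $\delta(0)\approx-0.429$ at break-up.

The slope $c_3=\partial\Delta b_3/\partial(\Lambda_T/a)$ at unitarity is the third virial coefficient of Tan's contact. It is $3^{3/2}I_1/(\sqrt2\pi)$, that is
\begin{equation}
c_3=\frac{3^{3/2}}{2^{3/2}\pi}\sum_{l\geq0}(2l+1)\int_0^\infty dS\,S\tanh(\pi S)\left[\frac1{\lambda_l(S)}-\frac1{\lambda_l^0(S)}\right].
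\end{equation}
This can be checked by hand. The part of $I_1$ linear in $K$ is $-\Tr\,M_0^{-1}KM_0^{-1}=-4/(9\sqrt3)$, from Eq.~(\ref{K}). The trapezoidal rule gives about $0.124$, $0.012$ and $0.001$ for the remaining parts with $l=0,1,2$. Hence $I_1\approx-0.120$ and $c_3\approx-0.14$, consistent with the value $-0.141$ extracted from trapped spectra \cite{contact}.

\section{Conclusion}

Whenever the few-body problem is stable, the virial coefficient at any scattering length follows from the connected density of states at $a>0$ and $E<0$. For $b_3$ this input consists of the trimers and the elastic atom-dimer phase shifts, and all the Taylor coefficients in $1/a$ are explicit integrals. For $b_4$, Eq.~(\ref{main}) removes the four-atom continuum, but we have not evaluated the remaining dimer-dimer and dimer-atom-atom contributions. Beyond fourth order, the coefficients with at least two particles of each species require the stability hypothesis (\ref{stab}).

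\appendix

\section{Independent clusters}\label{appA}

We prove that $M_\cP(1)\geq c$, and that Eq.~(\ref{res}) with $M_\cP$ is the resolvent of the sum of the cluster Hamiltonians. We restore the center of mass. This adds its kinetic energy to $s$, and by Eq.~(\ref{Mdiff}) it does not change the lower bound of $M$.

Let $\cD_\cP$ be the set of $S_\cP$-antisymmetric functions $\psi=\phi+\Gamma(s)\xi$, with $\phi\in H^1$ and $\xi\in H^{1/2}$. Define
\begin{equation}
q_\cP[\psi]=\langle\phi,(H_0+s)\phi\rangle+\langle\xi,M_\cP(s)\xi\rangle-s\|\psi\|^2,
\end{equation}
which is independent of $s>0$. Once $M_\cP\geq c$, Eq.~(\ref{res}) is the resolvent associated with the closure of $q_\cP[\psi]-\alpha\|\xi\|^2$ \cite{dft,ms1}. We write $q_i$ and $\cD_i$ for the same objects for the $i$th cluster alone.

We first show that $q_\cP=\sum_iq_i$ on $\cD_\cP$. Take $s=1$, insert $e^{-tH_0}$ in the first term, and expand $\phi=\psi-\Gamma\xi$. As $t\to0$, the terms $e\neq e'$ quadratic in $\xi$ cancel those of $M_\cP$. The terms $e=e'$ contain the multiplier
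\begin{equation}
4\pi\int\frac{d^3q}{(2\pi)^3}\frac{e^{-t(q^2+b^2-1)}}{q^2+b^2}=\frac{e^{-t(b^2-1)}}{\sqrt{\pi t}}-b\,e^t\,\mathrm{erfc}(b\sqrt t),\qquad b=\sqrt{1-\Delta_e}.
\end{equation}
Its difference from $(\pi t)^{-1/2}-b$ is bounded by $Cb$ and tends to zero pointwise. Therefore
\begin{equation}
q_\cP[\psi]=\lim_{t\to0}\Big\{\langle\psi,H_0e^{-tH_0}\psi\rangle+\sum_e\Big[\frac{\|\xi_e\|^2}{\sqrt{\pi t}}-2\sqrt{4\pi}\,\mathrm{Re}\langle\psi,e^{-tH_0}\tau_e^\dagger\xi_e\rangle\Big]\Big\}.
\end{equation}
The expression in braces is bounded by $C(\|\phi\|_{H^1}^2+\|\xi\|^2_{H^{1/2}})$, uniformly for $t\leq1$.

It is also a sum over clusters. Let $H'$ be the kinetic energy of the particles outside cluster $i$. The $i$th term is the same expression for that cluster alone, evaluated on $e^{-tH'/2}\psi$, plus $\sum_{e\subset i}\langle\xi_e,(1-e^{-tH'})\xi_e\rangle/\sqrt{\pi t}$. This last sum tends to zero because $\xi\in H^{1/2}$.

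Moreover, $\psi$ is a square-integrable function of the outside coordinates with values in $\cD_i$. Indeed, for $\xi_e\in H^{1/2}$, the function $G\tau_e^\dagger\xi_e$ is $H^1$ along its plane. For $e\subset i$, replacing $G$ by the free resolvent of the cluster changes it by a function that is $H^1$ in the cluster coordinates. Both facts follow by integrating over the momentum transverse to the plane. The $i$th term thus tends to $q_i[\psi]$.

Summing Eq.~(\ref{stab}) over the clusters now gives $q_\cP[\psi]+|\cP|\,\|\psi\|^2\geq c\|\xi\|^2$. Choosing $s=|\cP|$ and $\phi=0$, and dilating, we get $M_\cP(1)\geq c/\sqrt{|\cP|}$.

It remains to show that $\cD_\cP$ is dense in the form domain of $\sum_iq_i$. It suffices to approximate a product $\bigotimes_i\psi_i$ with $\psi_i\in\cD_i$. Split each factor into its free heat evolution for a time $t$ and a remainder $r_i$. Integration over the transverse momentum gives $\|r_i\|^2=O(t^{1/2})$, and $q_i=O(t^{-1/2})$ on both pieces.

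The terms of the product with at most one remainder belong to $\cD_\cP$. The other terms tend to zero in $L^2$ with bounded form, so they tend to zero weakly in the form domain. A weakly dense subspace is dense. Finally, $\alpha\|\xi\|^2$ is additive over clusters and infinitesimally form bounded, so the conclusion holds for all real $\alpha$.

\section{Proof of the Lemma}\label{appB}

We use the exponential weights of Combes and Thomas \cite{ct}. We take $n\geq3$, since the two-body case is explicit.

\subsection{Exponential decay}

Let $W$ be a bounded, smooth, $S_\cP$-symmetric real function whose first and second derivatives are bounded by a small number $\eta$. We claim that
\begin{equation}
\|e^WM_\cP e^{-W}-M_\cP\|\leq C\eta .
\label{comm}
\end{equation}
With $Y=X-X'$, the kernel of $G$ is bounded by $C|Y|^{2-D}e^{-c|Y|}$. For $e\neq e'$ the kernel in Eq.~(\ref{comm}) is therefore bounded by $C\eta|Y|^{3-D}e^{-c|Y|}$. The two planes meet in dimension $D-6$. Integrating along their intersection leaves $C\eta({\bf y}^2+{\bf y}'^2)^{-3/2}$, with ${\bf y},{\bf y}'\in\mathbb R^3$. This kernel is bounded on $L^2$, by the Schur test with $|{\bf y}|^{-3/2}$.

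For $e=e'$, the kernel of $M_{ee}$ lives in dimension $D-3$ and is bounded by $C|Y|^{2-D}e^{-c|Y|}$ away from the diagonal. We write
\begin{equation}
e^{W(X)-W(X')}-1=\nabla W(X)\cdot Y+O(\eta|Y|^2e^{\eta|Y|}).
\end{equation}
The first term gives $\nabla W$ times the bounded multiplier ${\bf p}/\sqrt{s+{\bf p}^2}$. The second gives an integrable kernel. This proves Eq.~(\ref{comm}).

The same argument bounds $[M_\cP,\chi]$ for a bounded symmetric real $\chi$ with two bounded derivatives. Multiplication by such a $\chi$ is continuous on the form domain of $M_\cP(1)$. To see this, choose a smooth $\tilde\chi$ with $\chi^2+\tilde\chi^2$ constant. The forms of $\chi\xi$ and $\tilde\chi\xi$ are positive, and their sum is this constant times the form of $\xi$, up to $O(\|\xi\|^2)$. Since the commutator is bounded, the operator domain is preserved too.

The kernel bound on $G$ shows that $G$, $\Gamma$ and $\Gamma^t$ remain bounded after conjugation by $e^W$. Choosing $\eta=c/L$, a Neumann series gives
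\begin{equation}
\|e^W(M_\cP-\alpha)^{-1}e^{-W}\|\leq2L,\qquad\|e^WR_\cP e^{-W}\|\leq CL .
\label{decay}
\end{equation}
Below, $W$ is $\eta$ times a smoothed and truncated distance to a symmetric set.

\subsection{Local traces}

We tile $\mathbb R^D$ with unit cubes $\Omega$, and extend $R_\cP$ by zero on the complement of the antisymmetric functions. Both $G$ and $\Gamma$ map $L^2$ into $H^{1/4}$. The $j$th singular value of $1_\Omega R_\cP$ is therefore at most $CLj^{-1/(4D)}$. By Eq.~(\ref{decay}), $\|1_\Omega R_\cP1_{\Omega'}\|\leq CLe^{-\eta d'}$, where $d'$ is the distance from $\Omega'$ to the orbit of $\Omega$.

Together these two estimates bound the Schatten norm of order $10D$ of $1_\Omega R_\cP1_{\Omega'}$ by $CLe^{-\eta d'/2}$. We insert sums over cubes between the factors of $R_\cP^{10D}$ and use H\"older's inequality. The trace norms of $1_\Omega R_\cP^{10D}$ and $R_\cP^{10D}1_\Omega$ are then at most $CL^p$. Since $k=20D$, the singular values of
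\begin{equation}
U_\Omega=1_\Omega\sum_\cP c_\cP R_\cP^kA_\cP\,1_\Omega
\end{equation}
are at most $CL^pj^{-2}$. They are also at most $\|U_\Omega\|$, so
\begin{equation}
\|U_\Omega\|_1\leq CL^p\,\|U_\Omega\|^{1/2}.
\label{interp}
\end{equation}
This trace norm bounds the integral over $\Omega$ of the modulus of the integrand in Eq.~(\ref{trc}).

\subsection{Cancellation at large separation}

Let $\Omega$ be far from the origin. The particles then fall into two groups whose separation is at least proportional to the distance from $\Omega$ to the origin. Let $\cQ$ be the partition obtained by cutting each cluster of $\cP$ along these groups, and let $O$ be the orbit of $\Omega$ under $S_\cQ$. There is a $d\geq c\,\mathrm{dist}(0,\Omega)$ such that $O$ is at distance at least $d$ from the planes of $\cP$ that are not in $\cQ$, and from its own images under $S_\cP\setminus S_\cQ$. Write $A_\cP=\cS A_\cQ$, where $\cS$ is the signed sum over coset representatives.

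Let $W$ be built from the distance to $O$. Let $\chi$ be a smooth $S_\cQ$-symmetric cutoff, equal to $1$ within $d/4$ of $O$ and to $0$ beyond $d/3$. For an $S_\cQ$-antisymmetric $f$, put $\xi=(M_\cQ-\alpha)^{-1}\Gamma_\cQ^tf$, extended by zero to the other planes.

The support of $\chi$ is separated from its images and from the other planes, so the blocks of $M_\cP$ that couple them are bounded. Approximating $\xi$ by elements of $H^{1/2}$ in the form norm then shows that $\cS\chi\xi$ is in the domain of $M_\cP$. We have
\begin{equation}
(M_\cP-\alpha)\cS\chi\xi-\Gamma_\cP^t\cS f=\cS\varepsilon,\qquad
\varepsilon=\begin{cases}[M_\cQ,\chi]\xi-(1-\chi)\Gamma^tf&\text{on the planes of }\cQ,\\ M\chi\xi-\Gamma^tf&\text{on the other planes of }\cP.\end{cases}
\end{equation}
By the kernel bounds and Eq.~(\ref{decay}), both $\varepsilon$ and $(1-\chi)\xi$ have norm at most $CLe^{-c\eta d}\|e^Wf\|$. For the commutator term, split $\xi$ at distance $d/8$ from $O$. The far part of $\xi$ is exponentially small. On the near part, the kernel of the commutator vanishes unless $|Y|\geq d/8$.

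Equation (\ref{res}) now gives
\begin{equation}
R_\cP\cS f-\cS R_\cQ f=-\Gamma_\cP\left[(M_\cP-\alpha)^{-1}\cS\varepsilon+\cS(1-\chi)\xi\right],
\end{equation}
whose norm is at most $CL^2e^{-c\eta d}\|e^Wf\|$. We insert this in
\begin{equation}
R_\cP^k\cS-\cS R_\cQ^k=\sum_{i=0}^{k-1}R_\cP^i(R_\cP\cS-\cS R_\cQ)R_\cQ^{k-1-i},
\end{equation}
and control the last factor with Eq.~(\ref{decay}). That equation also shows that $1_\Omega(\cS-1)R_\cQ^kA_\cQ1_\Omega$ is exponentially small. Hence
\begin{equation}
\|1_\Omega(R_\cP^kA_\cP-R_\cQ^kA_\cQ)1_\Omega\|\leq CL^pe^{-c\eta d}.
\end{equation}

For any division into two nonempty groups, the coefficients $c_\cP$ of the partitions that lead to a given $\cQ$ add up to zero. This is the identity that makes the mixed cumulants of independent variables vanish. It follows that $\|U_\Omega\|\leq CL^pe^{-c\eta d}$. For cubes near the origin, $\|U_\Omega\|\leq CL^k$ suffices. Summing Eq.~(\ref{interp}) over the cubes, with $\eta=c/L$, proves the first claim of the Lemma.

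If all the norms $\|(M_\cP-\alpha)^{-1}\|$ tend to zero, then $U_\Omega\to1_\Omega G^k\sum_\cP c_\cP A_\cP1_\Omega$ in norm. The same identity, applied to the division into $\up$ and $\dn$ particles, gives $\sum_\cP c_\cP A_\cP=0$. Equation (\ref{interp}) and dominated convergence prove the second claim.

\section{The three-body trace}\label{appC}

Let $s>0$ and let $\alpha\geq0$ be small. Put $\cT=(M-\alpha)^{-1}$ and $\cT_0=(M_0-\alpha)^{-1}$. A prime denotes $\partial/\partial s$.

The kernel $K({\bf p},-{\bf p}')$ is a positive superposition of the positive-definite kernels $e^{-t({\bf p}^2+{\bf p}'^2)}e^{2t\sigma{\bf p}\cdot{\bf p}'}$. It is therefore the kernel of $|K|$, as observed in Ref.~\cite{ms1}. Its diagonal decays as $|{\bf p}|^{-2}$, so $|K|^{1/2}\cT_0$ is a Hilbert-Schmidt operator. Since $|K|\leq CM$, the operator $|K|^{1/2}\cT|K|^{1/2}$ is bounded. Hence
\begin{equation}
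\cT-\cT_0=-\cT_0K\cT_0+\cT_0K\cT K\cT_0
\end{equation}
is of trace class. By the same positivity argument so is $K'$, whose kernel decays as $|{\bf p}|^{-4}$.

Let $\gamma=\sqrt{4\pi}G\tau^\dagger$ for one pair, and let $P_{12}$ exchange the two $\up$ particles. On antisymmetric functions, $R-G=\frac12(1-P_{12})\gamma\cT\gamma^\dagger(1-P_{12})$. In Eq.~(\ref{trc}) the free terms cancel. The two partitions with one interacting pair subtract $\frac12\gamma\cT_0\gamma^\dagger$ and its image under $P_{12}$. What remains is
\begin{equation}
\tfrac12(1-P_{12})\gamma(\cT-\cT_0)\gamma^\dagger(1-P_{12})-\tfrac12\left(P_{12}\gamma\cT_0\gamma^\dagger+\gamma\cT_0\gamma^\dagger P_{12}\right).
\end{equation}
The first term is of trace class. In the second, every factor has a position-space kernel of fixed sign, so the $X$ integral may be done first. Both statements also hold for the $s$ derivatives.

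Equation (\ref{Mdiff}) gives $M'=\gamma^\dagger(1-P_{12})\gamma$ and $K'=-\gamma^\dagger P_{12}\gamma$. We obtain
\begin{equation}
\Tr_cR^k=\frac{(-\partial_s)^{k-1}}{(k-1)!}\,J,\qquad J(s,\alpha)=\Tr\,[(\cT-\cT_0)M']+\Tr\,[\cT_0K'].
\end{equation}
Using $\partial_\alpha\cT=\cT^2$, $\cT'=-\cT M'\cT$ and the cyclicity of the trace,
\begin{equation}
\partial_\alpha J=\Tr\left[(\cT-\cT_0)M'\cT+\cT_0M'(\cT-\cT_0)+\cT_0K'\cT_0\right]=-\partial_s\Tr\,(\cT-\cT_0).
\end{equation}
By dilation, $J(s,0)\propto1/s$ and $\Tr\,(\cT-\cT_0)=\sum_{j\geq1}I_j\alpha^{j-1}s^{-j/2}$. Therefore
\begin{equation}
J(s,\alpha)=\frac{J(1,0)}s+\frac1{2s}\sum_{j\geq1}I_j\left(\frac\alpha{\sqrt s}\right)^j .
\end{equation}
Comparison with Eqs.~(\ref{scal}) and (\ref{Bj}) gives $(j/2)!\,B_j=I_j/2$ for $j\geq1$, which is Eq.~(\ref{series}).

\end{document}
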